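\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\usepackage{mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\f}[1]{\mathfrak{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\I}{\mathrm{i}\mkern1mu}
\newcommand{\e}{\mathrm{e}}
\newcommand{\oC}{\omega^{\bb{C}}}
\newcommand{\aC}{\alpha^{\bb{C}}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
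\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{The scalar curvature equation with B-field has no algebraic existence criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent The scalar curvature equation with B-field of Schlitzer and Stoppa is expected to be solvable exactly when the complexified K\"ahler class satisfies an algebro-geometric stability condition. We prove that no such condition exists. In every dimension $n\geq5$, and for a dense set of subcritical phases, we construct a polarised manifold with a rational B-field class, defined over a real quadratic field, that carries solutions for one embedding of the field and none for the other. We also find classes on a Fano threefold that contain no solution, although the complexified K-energy is coercive on the potentials invariant under a maximal compact group of automorphisms.
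\end{abstract}

\section{Introduction and main results}

Let $X$ be a compact connected complex manifold of dimension $n$, with a K\"ahler class $\alpha$ and a class $\beta\in H^{1,1}(X,\bb{R})$. Mirror symmetry leads one to look for a preferred representative $\oC=B+\I\omega$ of the \emph{complexified K\"ahler class} $\aC=\beta+\I\alpha$. Assume that $(\aC)^n\neq0$, and let $\hat\vartheta$ be its argument. Schlitzer and Stoppa~\cite{SchSt} proposed to select $\oC$ through the \emph{scalar curvature equation with B-field}
\begin{equation}\label{eq:main}
	s(\omega)=c+\gamma\,\e^{-\I\hat\vartheta}\,\frac{(B+\I\omega)^n}{\omega^n}.
\end{equation}
Here $\omega\in\alpha$ is K\"ahler, $s(\omega)$ is its scalar curvature, $\gamma>0$ is a coupling constant (written $\abs{\gamma}$ in~\cite{ScaSt,Sca}), and $c\in\bb{R}$ is fixed by integration. The imaginary part of~\eqref{eq:main} is the deformed Hermitian Yang-Mills (dHYM) equation. It says that the Lagrangian phase $\Theta(\oC)\in(0,n\pi)$ is constant. The phase is \emph{supercritical} if it lies in $(0,\pi)$ or, after changing the sign of $B$, in $((n-1)\pi,n\pi)$. It is \emph{subcritical} if it lies in $(\pi,(n-1)\pi)$.

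The basic question is which classes contain a solution, and two answers have been proposed. The first comes from the moment map interpretation of~\eqref{eq:main}: solvability should be equivalent to an algebro-geometric condition that combines K-stability with a Bridgeland-type stability~\cite[\S1]{SchSt}, \cite[\S1.7.2]{ScaSt}, \cite[\S1]{Sca}. The second is analytic. Scarpa~\cite{Sca} showed that~\eqref{eq:main} is the Euler-Lagrange equation of a \emph{complexified K-energy} $\tilde{\m{M}}$, and suggested that solvability should be equivalent to the coercivity of $\tilde{\m{M}}$ on the \emph{almost calibrated} representatives, those with $\Re(\e^{-\I\hat\vartheta}(\oC)^n)>0$.

There is good evidence for both. The supercritical dHYM equation is governed by intersection numbers~\cite{Che,CLT}. On surfaces,~\eqref{eq:main} reduces to a version of the coupled constant scalar curvature K\"ahler (cscK) system of~\cite{DP}, whose relation with K-stability is studied in~\cite{FS}. Solutions have been constructed on K-stable toric manifolds, also at subcritical phases~\cite{ScaSt}.

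Our main result is that the first answer is wrong, whatever stability notion one chooses.

\begin{thm}\label{thm:family}
	Let $n\geq5$, and let $I\subset(\pi,(n-1)\pi)$ be a non-empty open interval. There is a smooth projective family $\{X_t\}_{t\in\bb{A}^1}$ of $n$-folds, together with a relatively ample $\bb{Q}$-line bundle $\m{L}$ and a $\bb{Q}$-line bundle $\m{N}$, all defined over $\bb{Q}$, with the following properties. Put $\aC=c_1(\m{N})+\I c_1(\m{L})$.
	\begin{enumerate}
		\item There are $\gamma_0>0$ and a disc $U_1\subset\bb{C}$ centred at $1$ such that, for $t\in U_1$ and $0<\gamma<\gamma_0$, equation~\eqref{eq:main} has a solution on $(X_t,\aC)$, with phase in $I$.
		\item There is a disc $U_0\subset\bb{C}$ centred at $0$ such that, for $t\in U_0\setminus\{0\}$, equation~\eqref{eq:main} has no solution on $(X_t,\aC)$, for any $\gamma>0$. Nevertheless, $\aC$ has almost calibrated representatives on $X_t$, with phase in $I$.
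	\end{enumerate}
\end{thm}

So the locus of solvable fibres and its complement both have interior points. In particular, neither of them is a countable union of proper subvarieties.

\begin{cor}\label{cor:galois}
	For every $n\geq5$ and every real quadratic field $\bb{K}$ there is a smooth projective $n$-fold over $\bb{K}$, with an ample line bundle $L$ and a line bundle $N$, such that~\eqref{eq:main} in the class $c_1(N)+\I c_1(L)$ is solvable for all small $\gamma>0$ under one embedding $\bb{K}\to\bb{C}$, and for no $\gamma>0$ under the other.
\end{cor}

An automorphism of $\bb{C}$ identifies the subvarieties, sheaves, test configurations and birational models of these two conjugate manifolds, and it preserves all intersection numbers. No condition expressed in these terms, uniform or not, can therefore characterise the solvability of~\eqref{eq:main}.

Our second result concerns the analytic criterion. We consider it in the equivariant form that is customary for cscK metrics, and show that in this form it fails already in dimension three.

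\begin{thm}\label{thm:coercive}
	Let $X=\bb{P}(\m{O}\oplus\m{O}(1,-1))\to\bb{P}^1\times\bb{P}^1$, let $K$ be a maximal compact subgroup of $\Aut_0(X)$, and let $I\subset(\pi,2\pi)$ be a non-empty open interval. There is a rational class $\aC$, containing a $K$-invariant almost calibrated form $\oC_0$ with phase in $I$, such that:
	\begin{enumerate}
		\item equation~\eqref{eq:main} has no solution in $\aC$, for any $\gamma>0$;
		\item for every small $\gamma>0$ there are $\delta,C>0$ with the following property. Each $K$-invariant complexified K\"ahler form $\oC\in\aC$ can be written, after pulling it back by an element of the centre $\bb{C}^*$ of $\Aut_0(X)$, as $\oC_0+dd^c(u+\I v)$ with
		\[
			\tilde{\m{M}}(\oC)\geq\delta\big(\osc v+\norm{du}^2_{L^2(\omega_0)}\big)-C.
		\]
	\end{enumerate}
\end{thm}

The constant phase equation is known to have singular local solutions at subcritical phases~\cite{NV,WY}. However, an obstruction for one background metric says nothing about~\eqref{eq:main}, where $\omega$ is an unknown for which no a priori estimate is available. The proof of Theorem~\ref{thm:family} rests on a reduction that supplies such an estimate. We take $X_t=Z_t\times A$, with $A$ an abelian variety, and give $\beta$ a mixed K\"unneth component. Every solution is then $A$-invariant, and it induces a solution of the dHYM equation on $Z_t$ for a metric that is \emph{bounded below by a fixed form} (Section~\ref{sec:equation}).

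The $Z_t$ are ruled threefolds over an abelian surface, coming from stable bundles that degenerate to a split one (Section~\ref{sec:family}). For a fixed stable bundle we solve the equation by a singular perturbation argument, modelled on a hypoelliptic operator (Section~\ref{sec:existence}). Near the split bundle, a barrier with a corner rules out all solutions (Section~\ref{sec:nonexistence}). The idea that an obstruction on a split bundle persists on its stable deformations comes from the counterexample of Du and Xie to Griffiths' conjecture~\cite{DX}; see also~\cite{LW}. Theorem~\ref{thm:coercive} is proved in Section~\ref{sec:energy}. It uses the description of symmetric dHYM solutions by level sets of harmonic polynomials~\cite{JS,Jac}, on a threefold that also appears in~\cite{ScaSt}.

We should say what is not proved here. We do not settle the existence problem at supercritical phases, where both expectations may well be correct, and our results do not affect the conjecture for surfaces~\cite[Conjecture~1.19]{ScaSt}. We do not obtain Theorem~\ref{thm:family} for $n=3,4$. Finally, Theorem~\ref{thm:coercive} makes no claim about potentials that are not $K$-invariant.

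\section{The scalar curvature equation with B-field}\label{sec:equation}

We normalise $dd^c=\frac{\I}{2\pi}\partial\bar\partial$, so that $\Ric(\omega)\in c_1(X)$, and we put $s(\omega)=n\Ric(\omega)\wedge\omega^{n-1}/\omega^n$. Pull-backs are often omitted from the notation.

\subsection{The Lagrangian phase operator}

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $B$ with respect to $\omega>0$, and let $\arccot$ take values in $(0,\pi)$. Then
\[
	(B+\I\omega)^n=r\,\e^{\I\Theta}\omega^n,\qquad\Theta(B+\I\omega)=\sum_j\arccot\lambda_j,\qquad r=\prod_j(1+\lambda_j^2)^{1/2}.
\]
In particular $(B+\I\omega)^n$ never vanishes. If $\Im(\e^{-\I\hat\vartheta}(\oC)^n)=0$ then $\Theta$ is constant, and integration shows that $\Theta\equiv\hat\vartheta$ modulo $2\pi$. So every solution of~\eqref{eq:main} is almost calibrated. By the min-max principle, $\Theta$ is non-increasing in $B$. We also need to know what happens when the metric changes.

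\begin{lemma}\label{lem:rankone}
	Let $\nu$ be a semipositive $(1,1)$-form of rank at most one, and let $\zeta\in\bb{C}$ have argument in $(0,\pi)$. Then $\Theta(\oC+\zeta\nu)\leq\Theta(\oC)+\arg\zeta$.
\end{lemma}
\begin{proof}
	At a point, write $\oC$ as a matrix $z$ and $\nu$ as $ee^*$, with $e\neq0$. In a frame that diagonalises $\omega$ and $B$ one sees that $w=e^*z^{-1}e$ has negative imaginary part. Hence $\zeta w$ has an argument in $(\arg\zeta-\pi,\arg\zeta)$. For $\tau\in[0,1]$ we have $\det(z+\tau\zeta ee^*)=(1+\tau\zeta w)\det z$, and the continuous argument of $1+\tau\zeta w$ stays between $0$ and $\arg(\zeta w)$. As $\Theta$ is a continuous argument of the determinant, the claim follows.
\end{proof}

\subsection{Symmetries of solutions}

The complexified K-energy is defined, up to a constant, by its variation in the direction $dd^c(u+\I v)$:
\begin{equation}\label{eq:variation}
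	d\tilde{\m{M}}(u+\I v)=\gamma\int_X\Im\big(\e^{-\I\hat\vartheta}(u+\I v)(\oC)^n\big)-\int_Xv\,(s(\omega)-c)\,\omega^n.
\end{equation}
Let $u_j,v_j$ be the components of $\partial u,\partial v$ in a unitary frame that diagonalises $B$. By~\cite[Lemma~3.2 and its proof]{Sca}, at a solution of~\eqref{eq:main}, of any phase, the Hessian of $\tilde{\m{M}}$ is a linear combination with positive coefficients of
\begin{equation}\label{eq:hessian}
	\int_X\abs{\bar\partial\nabla^{1,0}v}^2\,\omega^n\qquad\text{and}\qquad\int_X\sum_j\frac{\abs{u_j-\lambda_jv_j}^2}{1+\lambda_j^2}\,r\,\omega^n.
\end{equation}
The next lemma is the usual Matsushima argument, cf.~\cite[Remark~3.4]{Sca}, applied also to vector fields without zeros.

\begin{lemma}\label{lem:symmetry}
	Let $\oC$ solve~\eqref{eq:main}. Let $\f{h}$ be the Lie algebra of real holomorphic vector fields, and let $\f{k}\subset\f{h}$ consist of those that preserve $\oC$. Then $\f{h}=\f{k}+J\f{k}$. If no non-zero element of $\f{h}$ has a zero, then $\f{h}=\f{k}$.
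\end{lemma}
\begin{proof}
	Let $Y\in\f{h}$, and write $\m{L}_Y\oC=dd^c(u+\I v)$. The flow of $Y$ takes solutions to solutions in the same class, so both integrals in~\eqref{eq:hessian} vanish. Thus $\nabla v\in\f{h}$ and $u_j=\lambda_jv_j$. The latter means that a constant multiple $W$ of $\nabla v$ satisfies $W\lrcorner\,\oC=d^c(u+\I v)$. By Cartan's formula $Y-W\in\f{k}$. Also $JW\lrcorner\,\oC$ is exact, so $JW\in\f{k}$. This proves the first claim. For the second, note that $W$ vanishes at a maximum point of $v$.
\end{proof}

\subsection{Products with an abelian variety}\label{sec:reduction}

Fix an elliptic curve $E$ over $\bb{Q}$ and a double cover $f_0:E\to\bb{P}^1$ over $\bb{Q}$. Let $\eta_0$ be the flat form in $c_1(f_0^*\m{O}(1))$. For $n\geq5$ put $S=E^2$ and $A=E^{n-3}$, with the flat K\"ahler forms $\eta=\eta_1+\eta_2$ and $\eta_A$ given by the sums of the pull-backs of $\eta_0$. Let $\varpi:A\to S$ be the projection on the first two factors.

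Let $Z$ be a compact K\"ahler threefold with a holomorphic map $\pi:Z\to S$. Set $\chi_j=\pi^*\eta_j$ and $\chi=\chi_1+\chi_2$. On $X=Z\times A$ consider the closed $(1,1)$-form
\[
	\mu=(\pi+\varpi)^*\eta-\pi^*\eta-\varpi^*\eta.
\]
Given a K\"ahler class $\alpha_Z$, a class $\beta_Z\in H^{1,1}(Z,\bb{R})$ and $a\in\bb{R}$, define
\begin{equation}\label{eq:class}
	\aC=\beta_Z+a[\chi]+\I\alpha_Z+[\mu]+\frac{a+\I}{1+a^2}\,[\eta_A].
\end{equation}
Its imaginary part is a K\"ahler class on $X$.

\begin{prop}\label{prop:reduction}
	The $A$-invariant complexified K\"ahler forms in $\aC$ are the forms
	\[
		\oC=B_Z+a\chi+\I\omega_Z+\mu+\frac{a+\I}{1+a^2}\,\eta_A,
	\]
	with $B_Z\in\beta_Z$ and $\omega_Z\in\alpha_Z$ K\"ahler. If we put $z=B_Z+\I(\chi+\omega_Z)$, then
	\begin{equation}\label{eq:schur}
		\frac{(\oC)^n}{\omega^n}=(a+\I)^{n-3}\,\frac{z^3}{\omega_Z^3},\qquad\Theta(\oC)=(n-3)\arccot a+\Theta(z).
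	\end{equation}
	Assume that $\int_Zz^3\neq0$, and let $\vartheta$ be its argument. Then $\oC$ solves~\eqref{eq:main} if and only if
	\begin{equation}\label{eq:reduced}
		\Im(\e^{-\I\vartheta}z^3)=0,\qquad(s(\omega_Z)-c)\,\omega_Z^3=\gamma'\Re(\e^{-\I\vartheta}z^3),
	\end{equation}
	where $\gamma'=(1+a^2)^{(n-3)/2}\gamma$.
\end{prop}
\begin{proof}
	Two invariant forms in $\aC$ differ by $dd^c$ of an invariant function, which gives the first claim. In a unitary frame for $\eta_A$, the matrix of $\oC$ is
	\[
		\begin{pmatrix}B_Z+a\chi+\I\omega_Z&D^*\\ D&(a-\I)^{-1}\mathrm{Id}\end{pmatrix},\qquad D^*D=\chi.
	\]
	The Schur complement of the lower block is $B_Z+a\chi+\I\omega_Z-(a-\I)\chi=z$. This gives the first identity in~\eqref{eq:schur}, and the second modulo $2\pi$. Replace $\mu$ by $\tau\mu$, for $\tau\in[0,1]$. The Schur complement keeps a positive imaginary part, and the second identity is clear at $\tau=0$, so it holds at $\tau=1$ by continuity. Finally, $\omega$ is the product of $\omega_Z$ with a flat metric, so $s(\omega)=s(\omega_Z)$.
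\end{proof}

The first equation in~\eqref{eq:reduced} is the dHYM equation for the metric $\chi+\omega_Z$. This metric dominates $\chi$, whatever the unknown $\omega_Z$ may be.

\section{A family of ruled threefolds}\label{sec:family}

Let $([x_0:x_1],[y_0:y_1])$ be coordinates on $\bb{P}^1\times\bb{P}^1$. For $t\in\bb{A}^1$ define $F_t$ by
\begin{equation}\label{eq:bundle}
	0\to\m{O}^{\oplus2}\to\m{O}(1,0)^{\oplus2}\oplus\m{O}(0,1)^{\oplus2}\to F_t\to0,
\end{equation}
where the first map has columns $(x_0,x_1,ty_1,0)$ and $(tx_1,0,y_0,y_1)$. These are independent at every point, so $F_t$ is a globally generated bundle of rank two. It is one of the familiar deformations of the tangent bundle $F_0=\m{O}(2,0)\oplus\m{O}(0,2)$. Let $f=f_0\times f_0:S\to\bb{P}^1\times\bb{P}^1$, and put $V_t=f^*F_t$.

\begin{lemma}\label{lem:stable}
	For $t\neq0$ the bundle $V_t$ is slope stable with respect to $\eta$, and its trace-free endomorphisms satisfy $H^0(S,\End_0V_t\otimes\Lambda)=0$ for all $\Lambda\in\mathrm{Pic}^0(S)$.
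\end{lemma}
\begin{proof}
	We first show that $F_t$ is stable with respect to $\m{O}(1,1)$, that is, $H^0(F_t(-p,-q))=0$ for $p+q\geq2$. By symmetry we can assume $p\geq q$, so $p\geq1$. After the twist, the middle term of~\eqref{eq:bundle} has no sections. Hence $H^0(F_t(-p,-q))$ embeds in the kernel of the map
	\[
		H^1(\m{O}(-p,-q))^{\oplus2}\to H^1(\m{O}(-p,1-q))^{\oplus2},\qquad(e,e')\mapsto(ty_1e+y_0e',\,y_1e').
	\]
	Since $H^1(\m{O}(-p,-q))=H^1(\m{O}(-p))\otimes H^0(\m{O}(-q))$, multiplication by $y_1$ is injective on it. So the kernel is zero when $t\neq0$. In particular $F_t$ is simple.

	The direct image under $f_0$ of a line bundle of degree zero is $\m{O}\oplus\m{O}(-2)$ or $\m{O}(-1)^{\oplus2}$. So $f_*\Lambda$ is a sum of bundles $\m{O}(-p,-q)$ with $p,q\geq0$, each of which embeds in $\m{O}$. The projection formula now gives the vanishing. Finally, a finite pull-back of a stable bundle is polystable~\cite[Lemma~3.2.3]{HL}. As $V_t$ is simple, it is stable.
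\end{proof}

Let $\pi:Z_t=\bb{P}(V_t)\to S$ be the bundle of rank one quotients, and let
\[
	\kappa=c_1(T_{Z_t/S})=2c_1(\m{O}_{Z_t}(1))-2[\chi].
\]
The sections coming from~\eqref{eq:bundle} map the total space of the family to $\bb{P}^7$, embedding each fibre of $\pi$. Pulling back twice the Fubini-Study form and subtracting $2\chi$, we get closed $(1,1)$-forms $\sigma_t\in\kappa$ that depend smoothly on $t$ and are positive on the fibres of $\pi$. For every integer $k>2$ the forms $\omega_t=\sigma_t+k\chi$ are K\"ahler. We denote their class by $\alpha_*=\kappa+k[\chi]$.

\begin{lemma}\label{lem:novf}
	For $t\neq0$, a holomorphic vector field on $Z_t$ or on $Z_t\times A$ that has a zero vanishes identically.
\end{lemma}
\begin{proof}
	The field projects to a holomorphic field on the torus $S$, respectively $S\times A$. The projection has a zero, so it vanishes. Thus the field is vertical, and it is given by a section of $\End_0V_t$. Now apply Lemma~\ref{lem:stable}.
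\end{proof}

The two summands of $V_0$ define \emph{disjoint} divisors $D_+,D_-\subset Z_0$, of classes $c_1(\m{O}_{Z_0}(1))-2[\chi_1]$ and $c_1(\m{O}_{Z_0}(1))-2[\chi_2]$. Therefore
\begin{equation}\label{eq:divisors}
	\kappa=2[D_+]+[\rho]=2[D_-]-[\rho],\qquad\rho\coloneqq2(\chi_1-\chi_2).
\end{equation}
It follows that $\kappa^2=[\rho]^2=-4[\chi]^2$. So on every $Z_t$ we have
\begin{equation}\label{eq:numbers}
	[\chi]^3=0,\qquad[\chi]^2\kappa=2[\eta]^2,\qquad[\chi]\kappa^2=0,\qquad\kappa^3=-8[\eta]^2.
\end{equation}

We fix $k$ by means of the following result.

\begin{thm}[Hong~\cite{Hon}]\label{thm:hong}
	Let $(S,\eta)$ be a compact cscK manifold on which no non-zero holomorphic vector field has a zero, and let $V\to S$ be a simple bundle with a Hermitian-Einstein metric. Then the class $c_1(\m{O}_{\bb{P}(V)}(1))+m[\eta]$ contains a cscK metric for all large integers $m$.
\end{thm}

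By Lemma~\ref{lem:stable} and Donaldson's theorem~\cite{Don}, this applies to $V_1$. From now on, $k>2$ is an integer for which $\alpha_*$ contains a cscK metric $\omega_*$ on $Z_1$.

Next fix a rational number $b<0$, and put $\zeta=b+\I$ and $\vartheta_0=2\arccot b\in(\pi,2\pi)$. For a small parameter $\ell>0$ we consider the classes
\begin{equation}\label{eq:classes}
	\beta_Z=b[\chi]+\ell\kappa,\qquad\alpha_Z=\ell^6\alpha_*.
\end{equation}
By~\eqref{eq:numbers}, the forms $z$ of Proposition~\ref{prop:reduction} satisfy
\[
	\int_{Z_t}z^3=6[\eta]^2\,(\ell+\I\ell^6)\Big((\zeta+\I k\ell^6)^2-\tfrac43(\ell+\I\ell^6)^2\Big).
\]
The argument $\vartheta_\ell\in(\pi,2\pi)$ of this number extends analytically across $\ell=0$, and
\begin{equation}\label{eq:angle}
	\vartheta_\ell=\vartheta_0-\frac{q}{3}\,\ell^2+O(\ell^4),\qquad q\coloneqq\frac{-8b}{(1+b^2)^2}>0.
\end{equation}
No other point of $(0,3\pi)$ is congruent to $\vartheta_\ell$ modulo $2\pi$. So the first equation in~\eqref{eq:reduced} is equivalent to $\Theta(z)\equiv\vartheta_\ell$.

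\section{Existence of solutions}\label{sec:existence}

We now solve~\eqref{eq:reduced} for $t$ close to $1$. As $\ell\to0$, the linearised dHYM equation loses its ellipticity along the fibres of $\pi$. What replaces it is the holonomy of $V_1$.

\subsection{The horizontal Laplacian}

The Hermitian-Einstein connection of $V_1$ splits $TZ_1$ into vertical and horizontal complex subbundles. The Chern form of the induced metric on $T_{Z_1/S}$ is a closed form $\Omega=\Omega_V+\Omega_H\in\kappa$ with no mixed component. Its vertical part $\Omega_V$ is a Fubini-Study form on each fibre. Its horizontal part $\Omega_H$ is obtained by evaluating the trace-free curvature of $V_1$ at the given point of the fibre. The Hermitian-Einstein equation says that $\chi\wedge\Omega_H=0$. Hence
\begin{equation}\label{eq:HE}
	\chi\wedge\Omega=\chi\wedge\Omega_V,\qquad\chi\wedge\Omega^2=0,
\end{equation}
and $\chi^2\wedge\Omega$ is a volume form.

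\begin{lemma}\label{lem:hypo}
	For every smooth real $6$-form $\Xi$ on $Z_1$ with zero integral there is a smooth function $u$ with $dd^cu\wedge\chi\wedge\Omega=\Xi$.
\end{lemma}
\begin{proof}
	Let $Y_1,\dots,Y_4$ be the horizontal lifts of a parallel orthonormal frame on $S$. Integrating by parts and using~\eqref{eq:HE}, we get
	\[
		\int w\,dd^cu\wedge\chi\wedge\Omega=-c_0\int\sum_j(Y_jw)(Y_ju)\,\chi^2\wedge\Omega
	\]
	for a constant $c_0>0$. So we have to invert $\sum_jY_j^*Y_j$.

	We claim that the restricted holonomy group of the induced connection on $\f{su}(V_1)$ is $SO(3)$. Otherwise it is trivial or a circle. If it is trivial then $\Omega_H=0$ and $\kappa^3=0$, against~\eqref{eq:numbers}. If it is a circle, its axis is preserved by the full holonomy group and gives a parallel real line subbundle of $\f{su}(V_1)$. The complexification is a holomorphic line subbundle of $\End_0V_1$ with trivial square, which therefore belongs to $\mathrm{Pic}^0(S)$. This contradicts Lemma~\ref{lem:stable}.

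	Consequently, any two points of $Z_1$ are joined by a horizontal path. The Hermitian-Einstein metric solves an elliptic system with analytic coefficients, so the $Y_j$ are real analytic. By Nagano's theorem~\cite{Nag}, the Lie algebra that they generate has an integral manifold through each point. Such a manifold contains the horizontal paths issuing from its points, so the iterated brackets of the $Y_j$ span $TZ_1$ everywhere. By H\"ormander's theorem~\cite{Hor}, $\sum_jY_j^*Y_j$ is hypoelliptic and satisfies a subelliptic estimate, so its self-adjoint realisation has compact resolvent. Its kernel consists of the constants. The lemma follows from the Fredholm alternative and hypoellipticity.
\end{proof}

\subsection{The deformed Hermitian Yang-Mills equation}

We follow the usual scheme for adiabatic limits, as in~\cite{Fin}. An approximate solution of high order is corrected using a polynomial bound on the inverse of the linearisation.

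\begin{prop}\label{prop:dhym}
	For every sufficiently small $\ell>0$ there is a smooth $B_Z\in\beta_Z$ on $Z_1$ such that $\Theta\big(B_Z+\I(\chi+\ell^6\omega_*)\big)\equiv\vartheta_\ell$.
\end{prop}
\begin{proof}
	All norms are taken with respect to $\omega_*$. For a real function $u$ put
	\[
		z_u=\zeta\chi+\ell(\Omega+dd^cu)+\I\ell^6\omega_*,\qquad\Psi_\ell(u)=\Im\big(\e^{-\I\vartheta_\ell}z_u^3\big).
	\]
	By the definition of $\vartheta_\ell$ we have $\int\Psi_\ell(u)=0$ for all $\ell$ and $u$.

	\emph{Step 1: approximate solutions.} We have $\chi^3=0$, $\e^{-\I\vartheta_0}\zeta^2=\abs{\zeta}^2$, $\e^{-\I\vartheta_0}\zeta=\bar\zeta$ and $\vartheta_\ell-\vartheta_0=O(\ell^2)$. Expanding the cube gives
	\[
		\ell^{-2}\Psi_\ell(u)=-3\chi\wedge(\Omega+dd^cu)^2+\ell\,R(\ell,u),
	\]
	where $R$ is a polynomial in $dd^cu$ whose coefficients are smooth on $Z_1$ and analytic in $\ell$ near $0$. Substitute $u=\sum_{j\geq1}\ell^ju_j$. The constant term vanishes by~\eqref{eq:HE}. The coefficient of $\ell^j$ is $-6\,dd^cu_j\wedge\chi\wedge\Omega+\Xi_j$, where $\Xi_j$ depends only on $u_1,\dots,u_{j-1}$ and has zero integral. By Lemma~\ref{lem:hypo} we can make these coefficients vanish one after the other. So for each $N$ the function $\hat u=\sum_{j=1}^N\ell^ju_j$ satisfies
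	\begin{equation}\label{eq:error}
		\Psi_\ell(\hat u)=O(\ell^{N+3})
	\end{equation}
	in every $\m{C}^p$ norm. We take $N\geq5$. Below, the constants may depend on $N$, but not on $\ell$.

	\emph{Step 2: the linearisation.} The derivative of $\Psi_\ell$ at $\hat u$ is
	\[
		Lw=-3\ell\,dd^cw\wedge T,\qquad T=-\Im\big(\e^{-\I\vartheta_\ell}z_{\hat u}^2\big).
	\]
	The form $T$ is closed, and bounded in every $\m{C}^p$ norm. Since $\Re(\e^{-\I\vartheta_\ell}z_{\hat u}^3)=3\abs{\zeta}^2\ell\,\chi^2\wedge\Omega+O(\ell^2)$, estimate~\eqref{eq:error} gives $\Theta(z_{\hat u})=\vartheta_\ell+O(\ell^{N+2})$. As $\Im z_{\hat u}\geq\ell^6\omega_*$, the eigenvalues of $\Re z_{\hat u}$ with respect to $\Im z_{\hat u}$ satisfy $\abs{\lambda_j}\leq C\ell^{-6}$. Hence $\sin(\arccot\lambda_j)\geq C^{-1}\ell^6$. In a diagonalising frame, the coefficients of $T$ relative to those of $(\Im z_{\hat u})^2$ are
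	\begin{equation}\label{eq:symbol}
		\sin\big(\arccot\lambda_j+\vartheta_\ell-\Theta(z_{\hat u})\big)\prod_{i\neq j}(1+\lambda_i^2)^{1/2}\geq C^{-1}\ell^6.
	\end{equation}
	Thus $T\geq C^{-1}\ell^{18}\omega_*^2$. So $L$ is an operator in divergence form, with coefficients bounded in every $\m{C}^p$ norm and ellipticity constant at least $C^{-1}\ell^{19}$.

	For $w$ of mean zero, the Poincar\'e inequality gives $\norm{w}_{H^1}\leq C\ell^{-19}\norm{Lw}_{L^2}$. Differentiating the equation and repeating the energy estimate gives
	\[
		\norm{w}_{H^{p+1}}\leq C\ell^{-19}\big(\norm{Lw}_{H^{p-1}}+\norm{w}_{H^p}\big)\qquad(p\geq1).
	\]
	Therefore $L$ is an isomorphism from functions of mean zero in $H^6$ to $6$-forms of zero integral in $H^4$, and $\norm{L^{-1}}\leq C\ell^{-m}$ with $m=114$. The point is that $m$ does not depend on $N$.

	\emph{Step 3: the exact solution.} Write $\Psi_\ell(\hat u+w)=\Psi_\ell(\hat u)+Lw+\m{Q}(w)$. The remainder $\m{Q}(w)$ has zero integral, and it consists of terms quadratic and cubic in $dd^cw$ with bounded coefficients. In real dimension six $H^4$ is an algebra, so on the unit ball of $H^6$
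	\[
		\norm{\m{Q}(w)-\m{Q}(w')}_{H^4}\leq C\big(\norm{w}_{H^6}+\norm{w'}_{H^6}\big)\norm{w-w'}_{H^6}.
	\]
	Take $N=2m$. For small $\ell$, the map $w\mapsto-L^{-1}(\Psi_\ell(\hat u)+\m{Q}(w))$ is then a contraction of the ball of radius $\ell^{m+1}$. Its fixed point gives $u\in H^6\subset\m{C}^{2,1/2}$ with $\Psi_\ell(u)=0$, that is, $\Theta(z_u)\equiv\vartheta_\ell$. The left-hand side of~\eqref{eq:symbol} shows that the equation is elliptic at $u$. So $u$ is smooth by Schauder theory, and we take $B_Z=\Re z_u$.
\end{proof}

\subsection{The coupled system}

\begin{prop}\label{prop:existence}
	Fix $\ell$ as in Proposition~\ref{prop:dhym}. Then~\eqref{eq:reduced} has a smooth solution on $Z_t$ in the classes~\eqref{eq:classes}, for all $(t,\gamma')$ close enough to $(1,0)$.
\end{prop}
\begin{proof}
	Trivialise the family smoothly near $t=1$, and write
	\[
		B_Z=b\chi+\ell\sigma_t+dd^cu,\qquad\omega_Z=\ell^6\omega_t+dd^cv,
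	\]
	where $dd^c$ refers to the complex structure of $Z_t$. Let $c$ be the constant, depending on $\gamma'$, that is determined by integration. The expression
	\[
		\Big(\Im(\e^{-\I\vartheta_\ell}z^3),\ (s(\omega_Z)-c)\,\omega_Z^3-\gamma'\Re(\e^{-\I\vartheta_\ell}z^3)\Big)
	\]
	defines a map from an open set of pairs $(u,v)\in\m{C}^{2,1/2}\times\m{C}^{4,1/2}$, taken modulo constants, to pairs of $\m{C}^{0,1/2}$ top forms with zero integral. This map depends smoothly on $(t,\gamma')$. At $(1,0)$ it has a zero, given by $\omega_Z=\ell^6\omega_*$ and by Proposition~\ref{prop:dhym}.

	The linearisation at this zero is triangular, because the second component does not involve $u$ when $\gamma'=0$. One diagonal block is a multiple of $w\mapsto dd^cw\wedge T$, with $T$ closed and positive. The other is a multiple of the Lichnerowicz operator of $\omega_*$, whose kernel consists of the constants by Lemma~\ref{lem:novf}. Both are isomorphisms, and the implicit function theorem applies. Using Schauder estimates for the two equations in turn, we see that the solutions are smooth.
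\end{proof}

\section{Non-existence of solutions}\label{sec:nonexistence}

On $Z_0$ the class $\kappa$ has the two singular representatives~\eqref{eq:divisors}. The maximum of their potentials is a continuous function with a corner along a real hypersurface. Although the divisors $D_\pm$ do not deform, this function remains a barrier on the nearby fibres.

\begin{lemma}\label{lem:barrier}
	For every $\varepsilon>0$ there is a disc $U_0$ centred at $0$ with the following property. If $t\in U_0$ and $\sigma$ is a smooth closed real $(1,1)$-form on $Z_t$ in the class $\kappa+\varepsilon\alpha_*$, then at some point of $Z_t$ either $\sigma\geq\rho$ or $\sigma\geq-\rho$.
\end{lemma}
\begin{proof}
	By~\eqref{eq:divisors} and the Poincar\'e-Lelong formula, there are smooth functions $g_\pm$ on $Z_0\setminus D_\pm$ that tend to $-\infty$ along $D_\pm$ and satisfy $\sigma_0+dd^cg_\pm=\pm\rho$. Since $D_+\cap D_-=\emptyset$, the function $g=\max(g_+,g_-)$ is finite and continuous. The sets $C_\pm=\{g_\pm=g\}$ are compact, they cover $Z_0$, and $C_\pm\cap D_\pm=\emptyset$.

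	Trivialise the family smoothly near $t=0$, and write $dd^c_t$ for the operator of $Z_t$. On $C_\pm$, the form $\sigma_t+\varepsilon\omega_t+dd^c_tg_\pm\mp\rho$ has type $(1,1)$ on $Z_t$, and it converges uniformly to $\varepsilon\omega_0>0$ as $t\to0$. So for $t$ in a disc $U_0$ we have
	\[
		\sigma_t+\varepsilon\omega_t+dd^c_tg_\pm\geq\pm\rho\quad\text{on }C_\pm.
	\]
	Now write $\sigma=\sigma_t+\varepsilon\omega_t+dd^c_tu$, and let $x$ be a minimum point of $u-g$. Suppose that $x\in C_+$. Then $u-g_+\geq u-g$, with equality at $x$, so the smooth function $u-g_+$ has a local minimum at $x$. Hence $dd^c_tu\geq dd^c_tg_+$ and $\sigma\geq\rho$ at $x$. If $x\in C_-$ we find $\sigma\geq-\rho$ in the same way.
\end{proof}

The next estimate holds for \emph{every} K\"ahler form $\omega_Z$ in the class, which is why no information on the scalar curvature is needed.

\begin{prop}\label{prop:nonexistence}
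	For every sufficiently small $\ell>0$ there is a disc $U_0$ centred at $0$ with the following property. If $t\in U_0$, $B_Z\in\beta_Z$, and $\omega_Z\in\alpha_Z$ is any K\"ahler form on $Z_t$, then
	\[
		\min_{Z_t}\Theta\big(B_Z+\I(\chi+\omega_Z)\big)<\vartheta_\ell.
	\]
	In particular,~\eqref{eq:reduced} has no solution on $Z_t$.
\end{prop}
\begin{proof}
	Put $\ell_1=\ell-2\ell^3$ and $b_1=b-2k\ell^3$. Since $\alpha_*=\kappa+k[\chi]$, equation~\eqref{eq:classes} gives
	\[
		[B_Z-\ell^{-3}\omega_Z-b_1\chi]=\ell_1\kappa+\ell^3\alpha_*.
	\]
	Apply Lemma~\ref{lem:barrier} with $\varepsilon=\ell^3/\ell_1$. For $t\in U_0$, there are a point of $Z_t$ and a choice of sign for which
	\[
		B_Z\geq\ell^{-3}\omega_Z+(b_1\pm2\ell_1)\chi_1+(b_1\mp2\ell_1)\chi_2.
	\]
	The forms $\chi_1,\chi_2$ are semipositive of rank one. Use the monotonicity of $\Theta$, and then apply Lemma~\ref{lem:rankone} twice. At this point we obtain
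	\begin{align*}
		\Theta\big(B_Z+\I(\chi+\omega_Z)\big)&\leq\Theta\big((\ell^{-3}+\I)\omega_Z+(b_1\pm2\ell_1+\I)\chi_1+(b_1\mp2\ell_1+\I)\chi_2\big)\\
		&\leq3\arccot(\ell^{-3})+\arccot(b_1+2\ell_1)+\arccot(b_1-2\ell_1)\\
		&=\vartheta_0-q\ell^2+O(\ell^3).
	\end{align*}
	In the last line we used $\arccot''(b)=2b/(1+b^2)^2=-q/4$, and the error term depends only on $b$ and $k$. By~\eqref{eq:angle}, the right-hand side is smaller than $\vartheta_\ell$ when $\ell$ is small.
\end{proof}

\begin{rmk}
	This is the only place where we need $q>0$, that is, $\vartheta_0>\pi$. The argument exploits the concavity of $\arccot$ on the negative axis, and it gives nothing at supercritical phases.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
	Choose rational numbers $a$ and $b<0$ with $(n-3)\arccot a+\vartheta_0\in I$. This is possible because the two summands take dense sets of values in $(0,(n-3)\pi)$ and $(\pi,2\pi)$. Choose a rational $\ell>0$ small enough for Propositions~\ref{prop:dhym} and~\ref{prop:nonexistence}, and such that $(n-3)\arccot a+\vartheta_\ell\in I$. Let $X_t=Z_t\times A$, with the class $\aC$ defined by~\eqref{eq:class} and~\eqref{eq:classes}. The classes $\kappa$, $[\chi]$, $[\mu]$ and $[\eta_A]$ are Chern classes of line bundles defined over $\bb{Q}$ on the total space. Hence $\aC=c_1(\m{N})+\I c_1(\m{L})$ as in the statement.

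	Part~1 follows from Propositions~\ref{prop:existence} and~\ref{prop:reduction}. For part~2, let $t\in U_0\setminus\{0\}$, and suppose that~\eqref{eq:main} has a solution on $X_t$ for some $\gamma>0$. By Lemmas~\ref{lem:symmetry} and~\ref{lem:novf} it is invariant under the translations of $A$. Proposition~\ref{prop:reduction} then gives a solution of~\eqref{eq:reduced} on $Z_t$, contradicting Proposition~\ref{prop:nonexistence}.

	It remains to find almost calibrated representatives. We can assume that $U_0$ lies in the unit disc. The form $z=\zeta\chi+\ell\sigma_t+\I\ell^6\omega_t$ satisfies $z^3=3\zeta^2\ell\,\chi^2\wedge\sigma_t+O(\ell^2)$ uniformly for $\abs{t}\leq1$, so $\Theta(z)=\vartheta_0+O(\ell)$. If $\ell$ was chosen small enough,~\eqref{eq:schur} shows that the corresponding form on $X_t$ is almost calibrated, with phase in $I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:galois}]
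	The two embeddings map $\bb{K}$ onto a dense subset of $\bb{R}^2$. So there is $t\in\bb{K}$ with one image in $U_1$ and the other in $U_0\setminus\{0\}$, and we take the fibre over $t$. If $\oC$ solves~\eqref{eq:main} with coupling constant $\gamma$, then $m\,\oC$ solves it with coupling constant $\gamma/m$. Hence we can clear the denominators of $\m{L}$ and $\m{N}$.
\end{proof}

\section{The complexified K-energy of a Fano threefold}\label{sec:energy}

This section proves Theorem~\ref{thm:coercive}. The obstruction is the one behind Lemma~\ref{lem:barrier}. Here it takes the form of a double well in the complexified K-energy.

Let $X=\bb{P}(\m{O}\oplus\m{O}(1,-1))$. We now write $\chi_1,\chi_2$ for the Fubini-Study forms in $c_1(\m{O}(1,0))$ and $c_1(\m{O}(0,1))$, and $D_\pm$ for the two natural sections. On $X\setminus(D_+\cup D_-)$, let $x$ be the logarithm of the squared norm of the fibre coordinate, with the sign chosen so that $dd^cx=\chi_1-\chi_2$. Neither $\m{O}(1,-1)$ nor its dual has sections, so $\f{h}\cong\f{sl}_2\oplus\f{sl}_2\oplus\bb{C}$. We can take for $K$ the image of $SU(2)\times SU(2)\times S^1$. The $K$-invariant functions are then the functions of $x$, and the centre $\bb{C}^*$ acts by translating $x$.

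Fix rational numbers $b<0$ and $0<\epsilon\ll\ell\ll1$, with $2\arccot b\in I$. Put $\zeta=b+\I$, $z_+=\ell+\I\epsilon$, and
\[
	\aC=\zeta[\chi_1+\chi_2]+z_+([D_+]+[D_-]).
\]
The invariant forms in $\aC$ are
\[
	\oC=\zeta(\chi_1+\chi_2)+dd^c\varphi(x)=(\zeta+z)\chi_1+(\zeta-z)\chi_2+z'\,dx\wedge d^cx,
\]
where $\varphi-z_+\abs{x}$ extends smoothly across $D_\pm$ and $z=\varphi'(x)=\xi+\I y$. The path $z(x)$ goes from $-z_+$ to $z_+$, and $y'>0$ when $\omega$ is K\"ahler. Define
\[
	P(z)=\zeta^2z-z^3/3,\qquad P_0(y)=y-y^3/3,\qquad p(y)=1-y^2.
\]
Under $x$, the forms $(\oC)^3$ and $\omega^3$ push forward to $6\,dP(z)$ and $6\,dP_0(y)=6p\,dy$. So $\hat\vartheta=\arg P(z_+)$, which we take in $(\pi,2\pi)$. Write $\e^{-\I\hat\vartheta}P=g+\I h$, with $g$ and $h$ real.

Let $\oC_0$ be the form given by $z=z_+\tanh(x/2)$. Its phase is the argument of $(\zeta^2-z^2)z_+$. Both this and $\hat\vartheta$ are close to $2\arccot b$, so $\oC_0$ is almost calibrated, with phase in $I$.

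\subsection{Absence of solutions}

Suppose that~\eqref{eq:main} has a solution. By Lemma~\ref{lem:symmetry}, the identity component of its stabiliser in $\Aut_0(X)$ is a compact group of dimension at least $7=\dim K$. This group is therefore conjugate to $K$, and we can assume that the solution is $K$-invariant. The dHYM equation says that $h(z(x))$ is constant, and the constant is $h(z_+)=0$.

In the limit $\epsilon=0$, the restriction of $h$ to the real axis is
\begin{equation}\label{eq:cubic}
	h(\xi)=\frac{\sin\hat\vartheta}{3}\,\xi\,(\xi^2-\ell^2),\qquad\sin\hat\vartheta<0.
\end{equation}
So for small $\epsilon$ the function $h$ has no zero on the segment $\{\xi=\ell/2,\ \abs{y}\leq\epsilon\}$. The path $z(x)$ has to cross this segment, which is a contradiction. This proves part~1 of Theorem~\ref{thm:coercive}.

\subsection{Coercivity}

Let $\m{M}$ be the usual K-energy, and let $\bar r=g(z_+)/P_0(\epsilon)$. Since $h\,d\xi+g\,dy=\Im(\e^{-\I\hat\vartheta}P\,dz)$ is closed, there is a real polynomial $\Gamma(\xi,y)$ with
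\[
	d\Gamma=-h\,d\xi-(g-\bar rP_0(y))\,dy,\qquad\Gamma(\ell,\epsilon)=0.
\]
It satisfies $\Gamma(-\xi,-y)=\Gamma(\xi,y)$, and both $\Gamma$ and $d\Gamma$ vanish at $\pm z_+$. By~\eqref{eq:variation},
\[
	(d\tilde{\m{M}}-d\m{M})(\dot\varphi)=6\gamma\int_{\bb{R}}\Re\dot\varphi\;dh+\Im\dot\varphi\;d(g-\bar rP_0).
\]
We can integrate by parts without boundary terms. Up to a constant, this gives
\begin{equation}\label{eq:energy}
	\tilde{\m{M}}=\m{M}+6\gamma\int_{\bb{R}}\Gamma(\xi(x),y(x))\,dx.
\end{equation}

\begin{lemma}\label{lem:mabuchi}
	The functional $\m{M}$ is invariant under translations of $x$, and there are $\delta_1,C>0$ such that $\m{M}\geq\delta_1\int_{\bb{R}}(\epsilon-\abs{y})\,dx-C$ on $K$-invariant metrics.
\end{lemma}
\begin{proof}
	This is the standard computation for the Calabi ansatz. Regard $Q_\omega=p\,y'$ as a function of $y\in[-\epsilon,\epsilon]$. Smoothness along $D_\pm$ gives $Q_\omega(\pm\epsilon)=0$ and $Q_\omega'(\pm\epsilon)=\mp p(\epsilon)$. From $\Ric(\omega)=2\chi_1+2\chi_2-dd^c\log Q_\omega$ we find $p\,s(\omega)=4-Q_\omega''$. So the average scalar curvature is $\bar s=(4\epsilon+p(\epsilon))/P_0(\epsilon)$.

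	Let $Q$ be the even polynomial with $Q''=4-\bar sp$ and $Q(\pm\epsilon)=0$. It has the same boundary derivatives as $Q_\omega$. For small $\epsilon$ it is strictly concave on $[-\epsilon,\epsilon]$, so $Q\geq\delta_0(\epsilon-\abs{y})$ with $\delta_0>0$.

	Let $\phi(y)$ be the Legendre transform of $\Im\varphi$, so that $Q_\omega=p/\phi''$ and $\dot\phi=-\Im\dot\varphi$. Then
	\[
		d\m{M}=6\int\dot\phi\,(Q-Q_\omega)''\,dy=6\int\dot\phi''\,(Q-p/\phi'')\,dy.
	\]
	Hence $\m{M}=6\int p\,(w-\log w)\,dy$ up to a constant, where $w=Q/Q_\omega$. This expression is translation invariant. As $w-\log w\geq w/2$ and $p\,w\,dy=Q\,dx$, the inequality follows.
\end{proof}

\begin{lemma}\label{lem:well}
	There are $\delta_2,C>0$ such that $\Gamma(\xi,y)\geq\delta_2(\xi-\ell)^2-C(\epsilon-y)$ for all $\xi\in\bb{R}$ and $0\leq y\leq\epsilon$.
\end{lemma}
\begin{proof}
	By~\eqref{eq:cubic}, for small $\epsilon$ the function $\Gamma(\cdot,\epsilon)$ is a quartic with positive leading coefficient and two non-degenerate local minima. One is at $\ell$, with value $0$. The other is at $-\xi_*$, where $\xi_*$ is close to $\ell$. Since $\Gamma$ is even and $P_0$ is odd,
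	\[
		\Gamma(-\xi_*,\epsilon)=\Gamma(\xi_*,-\epsilon)=\Gamma(\xi_*,\epsilon)+\int_{-\epsilon}^{\epsilon}g(\xi_*+\I y)\,dy>0,
	\]
	because $\Gamma(\xi_*,\epsilon)\geq0$ and $g>0$ near $\ell$. So $\ell$ is the only global minimum, and
	\[
		\Gamma(\xi,\epsilon)\geq\delta_2\big((\xi-\ell)^2+(\xi-\ell)^4\big)
	\]
	for some $\delta_2>0$. Moreover $\abs{\Gamma(\xi,y)-\Gamma(\xi,\epsilon)}\leq C(\epsilon-y)(1+\abs{\xi-\ell}^3)$. By Young's inequality, this is at most $\delta_2(\xi-\ell)^4+C'(\epsilon-y)$.
\end{proof}

\begin{proof}[Proof of part~2 of Theorem~\ref{thm:coercive}]
	By~\eqref{eq:energy} and Lemma~\ref{lem:mabuchi}, $\tilde{\m{M}}$ is invariant under translations of $x$. So we can assume that $y(0)=0$, and then $y$ and $x$ have the same sign. Combining the two lemmas with the evenness of $\Gamma$, we get
	\[
		\tilde{\m{M}}\geq(\delta_1-6\gamma C)\int_{\bb{R}}(\epsilon-\abs{y})\,dx+6\gamma\delta_2\int_{\bb{R}}(\xi-\ell\sgn x)^2\,dx-C.
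	\]
	For small $\gamma>0$ both coefficients are positive. Write $\oC=\oC_0+dd^c(u+\I v)$, so that $u'=\xi-\ell\tanh(x/2)$ and $v'=y-\epsilon\tanh(x/2)$. Then
	\[
		\osc v\leq\int_{\bb{R}}(\epsilon-\abs{y})\,dx+C,\qquad\norm{du}^2_{L^2(\omega_0)}\leq C\int_{\bb{R}}(u')^2\,dx\leq C'\int_{\bb{R}}(\xi-\ell\sgn x)^2\,dx+C',
	\]
	and the proof is complete.
\end{proof}

\end{document}
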